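\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\top}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title{Exact MSE-Optimal Singular Value Thresholding at Growing Rank:\\ A Sharp Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Donoho, Gavish and Romanov proved that their threshold selector ScreeNOT attains exactly the oracle squared error loss in noise of unknown correlation, when the signal has a fixed number of fixed, distinct singular values. We determine, up to constant factors, the separation under which such exact optimality is possible. Let $p$ be the smaller dimension, let $\delta_j$ be the relative distance of the $j$th signal singular value from the critical value, and let $\delta=\min_j\delta_j$. If $\sum_j1/\delta_j\le cp\delta$, then ScreeNOT is exactly optimal with probability at least $1-Ce^{-cp\delta^2}$. If $\sum_j1/\delta_j\ge Cp\delta$, then every selector fails with probability bounded away from zero on some signal that keeps these distances, even in white Gaussian noise of known variance. The rank $r$ may be proportional to $p$, and the singular values may be repeated or arbitrarily large. With no separation at all, the loss is within a factor $1+O(\sqrt{r/p})$ of the oracle loss. The bounds are non-asymptotic. Their only assumption on the noise spectrum is that the optimal threshold exceeds the noise norm by a fixed factor, and we show that this assumption cannot be dropped.
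\end{abstract}

\section{Introduction}

A standard way to denoise an $n$-by-$p$ matrix $Y=X+Z$, with $p\le n$, is to compute its singular value decomposition $Y=\sum_{i\le p}y_iu_iv_i^\T$ and discard the terms below a threshold:
\[
\hat X_\theta=\sum_i y_i\,1_{\{y_i>\theta\}}\,u_iv_i^\T,\qquad \SE[\theta]=\|\hat X_\theta-X\|_F^2 .
\]
An oracle who saw the signal $X$ would choose the threshold that minimizes this loss. How well can one do from $Y$ alone, when the correlation structure of the noise $Z$ is unknown?

Donoho, Gavish and Romanov \cite{DGR} showed that one can often do exactly as well as the oracle. Their selector, ScreeNOT, almost surely attains the oracle loss for all large $n$ \cite[Theorems 2 and 3]{DGR}. The theorem requires the signal to have a fixed number of fixed, distinct singular values, none equal to a certain critical value $x_*$. It also requires $p/n$ to converge, and the noise spectrum to converge to a law with a thick upper edge, without outliers.

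How far does this exact optimality extend? We show that one number decides the question. Let $x_1,\dots,x_r$ be the signal singular values, and put
\begin{equation}\label{eq:Gamma}
\delta_j=\min\{1,|\log(x_j/x_*)|\},\qquad \delta=\min_j\delta_j,\qquad
\Gamma=\frac1{p\,\delta}\sum_{j=1}^r\frac1{\delta_j}.
\end{equation}
We call $\delta_j$ the \emph{margin} of $x_j$. When $\Gamma$ is below a small constant, ScreeNOT is exactly optimal except with probability $Ce^{-cp\delta^2}$. When $\Gamma$ is above a large constant, no selector is reliably optimal on the signals whose margins are at least $\delta_1,\dots,\delta_r$. Three examples show where the transition lies.
\begin{center}
\begin{tabular}{lll}
\hline
Margins & Order of $\Gamma$ & Transition\\
\hline
all equal to $\delta$ & $r/(p\delta^2)$ & $\delta\asymp\sqrt{r/p}$\\
one equal to $\delta$, the rest of order one & $1/(p\delta^2)+r/(p\delta)$ & $\delta\asymp p^{-1/2}+r/p$\\
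evenly spaced, $\delta_j=j/r$ & $r^2\log r/p$ & $r\asymp\sqrt{p/\log p}$\\
\hline
\end{tabular}
\end{center}
In particular, at a fixed distance from $x_*$, exact optimality persists up to ranks proportional to $p$.

\paragraph{Underlying analysis.}
Retaining the $i$th component lowers the loss exactly when $2u_i^\T Xv_i>y_i$. We determine the sign of the difference for all components near the threshold at once, without matching empirical singular vectors to signal singular vectors. To do so we bound the noise resolvent, compressed to the signal subspace, in a norm that weights each signal direction by its margin. That norm is of order $\sqrt\Gamma$. A separate argument shows that a threshold inside the noise bulk is never optimal.

For the converse, we place one signal singular value just below $x_*$ and the others above it. The others push its outlier down and make it \emph{more} useful, by an amount of order $p^{-1}\sum_j1/\delta_j$. When this exceeds the margin $\delta$, we can tune the signal so that keeping and discarding the component are tied to within the statistical error.

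\paragraph{Contributions.}
The optimal threshold in white noise is due to Gavish and Donoho \cite{GD}; see also Perry \cite{Perry}. For general noise, the formulas come from Benaych-Georges and Nadakuditi \cite{BGN}, and were used for denoising in \cite{Nad,DO,DGR}. Su and Wu \cite{SW} obtain convergence rates and a rank estimator for separable covariance noise, with the rank fixed. Yang, Wang and Yang \cite{YWY} select the rank by Stein's risk estimate and compare with the oracle empirically.

At rank $o(n)$, the closest results are those of Huang \cite{Huang} for Hermitian matrices and Shmalo \cite{Shmalo} for rectangular ones. They describe the outliers and their vectors or subspaces without assuming that the spikes are separated from each other. We use their compression and inertia-counting arguments. Weighting a perturbation by square roots of the inverse gaps is an idea from Wahl \cite{Wahl}, and $\Gamma$ resembles the relative rank of Jirak and Wahl \cite{JW}. The converse uses the second-order Stein formula \cite{Stein,BZ} and divergence calculations like those of \cite{CST}.

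We add an oracle inequality for every signal of rank up to $cp$ (Theorem~\ref{thm:oracle}), exact optimality when $\Gamma\le c$ (Theorem~\ref{thm:exact}), and a matching lower bound for all selectors (Theorem~\ref{thm:lower}). We also identify the condition that replaces the thick edge assumption (Corollary~\ref{cor:asymp} and Proposition~\ref{prop:edge}). To our knowledge, neither exact optimality at growing rank nor such a lower bound was known.

\paragraph{Outline.}
Section~\ref{sec:proc} describes the procedure, and Section~\ref{sec:setup} gives the model and the tools. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Two deterministic lemmas are proved in the Appendix.

\section{The procedure: user-level description}\label{sec:proc}

\paragraph{Inputs.}
The user supplies $n$, $p$, the singular values $y_1\ge\dots\ge y_p$, and one more number. In Version A it is an upper bound $k$ on the rank. In Version B it is a number $\kappa\in(0,1)$ such that the optimal threshold is at least $(1+\kappa)\|Z\|$. For square white noise, any $\kappa<2/\sqrt3-1$ is valid for large $n$. Version B needs no information about the rank.

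\paragraph{Internals.}
Put $\gamma=p/n$. For a CDF $H$ on $[0,\infty)$ with upper edge $z_+(H)\in(0,\infty)$, and for $y>z_+(H)$, define
\begin{gather*}
\varphi(y;H)=\int\frac{y\,dH(z)}{y^2-z^2},\qquad \tp=\gamma\varphi+\frac{1-\gamma}y,\qquad D=\varphi\tp,\\
f=-\frac{y\varphi'}{\varphi},\qquad \tilde f=-\frac{y\tp'}{\tp},\qquad h=f+\tilde f .
\end{gather*}
The threshold functional of \cite{DGR} is $T(H)=\inf\{y>z_+(H):h(y;H)\le4\}$. For an empirical CDF it is the unique root of $h=4$. Let $F_k$ be the empirical CDF of $y_{k+1},\dots,y_p$ together with $k$ zeros. If $y_{k+1}=0$ or $k=p$, set $T(F_k)=y_{k+1}=0$.

\paragraph{Output.}
Version A returns $\hat\theta=T(F_k)$. This is ScreeNOT with the ``transport to zero'' option of \cite{DGR}. Version B returns $\hat\theta=T(F_{\hat k})$, where
\[
\hat k=\min\{k\ge0:\ T(F_k)\ge(1+\kappa/2)\,y_{k+1}\}.
\]
In Version A, the $k$ zeros may be replaced by any numbers in $[0,(1+\kappa/4)\|Z\|]$, with $\kappa$ as above, and our results are unchanged. This always covers the Winsorization option of \cite{DGR}. Under the assumptions of that paper it also covers the imputation option for all large $n$.

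\section{Setup and background}\label{sec:setup}

\paragraph{The model.}
The signal is $X=A\Sigma B^\T$, where $\Sigma=\diag(x_1,\dots,x_r)$, $x_1\ge\dots\ge x_r>0$ and $r\ge0$. As in \cite{DGR}, $A$ and $B$ are uniformly distributed orthonormal $r$-frames in $\mathbb R^n$ and $\mathbb R^p$, and $A,B,Z$ are independent. We condition on $Z$ unless we say otherwise, so the noise is an arbitrary fixed nonzero matrix. Its singular values are $z_1\ge\dots\ge z_p$, with empirical CDF $F_Z$. Put
\[
\theta_*=T(F_Z),\qquad x_*=D(\theta_*;F_Z)^{-1/2}.
\]
The margins and $\Gamma$ are given by \eqref{eq:Gamma}, with $\delta=1$ if $r=0$.

\begin{defn}
For $\kappa\in(0,1)$, the matrix $Z$ is \emph{$\kappa$-regular} if $\theta_*\ge(1+\kappa)\|Z\|$.
\end{defn}

\paragraph{Performance measure.}
Fix any SVD of $Y$. Let $L_l$ be the loss of retaining its first $l$ components, and let $\SE^*=\min_{0\le l\le p}L_l$. A minimizing $l$ is an \emph{optimal rank}. This oracle is at least as good as the best threshold. The matrices $u_iv_i^\T$ are orthonormal, so
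\begin{equation}\label{eq:gain}
L_l=\|X\|_F^2-\sum_{i\le l}y_id_i,\qquad\text{where}\quad \xi_i=u_i^\T Xv_i,\quad d_i=2\xi_i-y_i .
\end{equation}

\paragraph{Background.}
We use the interlacing inequalities $y_{i+r}\le z_i$ and $z_{i+r}\le y_i$, and the following known results. Here $c$ and $C$ are absolute constants.
\begin{enumerate}
\item[(B1)] Let $r<p$ and $p\ge3$. If $\phi(A,B)$ is $L$-Lipschitz for the Frobenius norm, then $\PP(|\phi-\E\phi|>t)\le2e^{-cpt^2/L^2}$ \cite[Chapter 5]{Meckes}.
\item[(B2)] Let $\cE$ be a centered random matrix with $\PP(|\langle N,\cE\rangle|>t)\le2\exp(-t^2/\sigma^2\|N\|_F^2)$ for all $N$ and $t>0$. Then $\E\|M\cE M\|\le C\sigma\|M\|\,\|M\|_F$ for every fixed symmetric $M$. This is Talagrand's comparison inequality combined with Chevet's inequality \cite[Sections 8.6--8.7]{Ver}.
\item[(B3)] Let $Z$ have independent $N(0,1/n)$ entries, and let $V$ be a Lipschitz map on $n$-by-$p$ matrices. Then, by \cite{Stein,BZ},
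\[
\E\big(\langle Z,V(Z)\rangle-n^{-1}\dv V(Z)\big)^2\le n^{-1}\E\|V(Z)\|_F^2+n^{-2}\E\|\nabla V(Z)\|_{F}^2 .
\]
\item[(B4)] For the same $Z$, with $p/n\to\gamma_0\in(0,1]$, we have $\|Z\|\to1+\sqrt{\gamma_0}$ in probability \cite{Geman}. Let $F_{\rm MP}$ be the Mar\v cenko--Pastur law of singular values with ratio $\gamma=p/n$. Then $\varphi(y;F_Z)-\varphi(y;F_{\rm MP})$ and its derivative are $O_{\PP}(1/n)$, locally uniformly in $y>1+\sqrt{\gamma_0}$ \cite{BS}.
\end{enumerate}

\section{Results}\label{sec:results}

\paragraph{Outline.}
We first give the guarantees, which hold for all $p\le n$. We then show that the condition on the signal cannot be weakened. Finally we return to the asymptotic setting of \cite{DGR} and examine the condition on the noise.

\subsection{Optimality of the procedure}

\begin{thm}[Oracle inequality]\label{thm:oracle}
For each $\kappa\in(0,1)$ there are $c,C>0$ with the following property. Let $Z$ be $\kappa$-regular, and let $\rho\in(0,c]$ satisfy
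\begin{equation}\label{eq:rho}
\sum_{j=1}^r\frac1{\delta_j+\rho}\le c\,p\rho .
\end{equation}
Let $\hat\theta$ come from Version A with $r\le k\le cp\rho$, or from Version B. Then, with probability at least $1-Ce^{-cp\rho^2}$,
\[
\SE[\hat\theta]-\SE^*\le C\rho\,\min\Big\{\SE^*,\ \theta_*^2\cdot\#\{j:\delta_j\le C\rho\}\Big\}.
\]
\end{thm}

The sum in \eqref{eq:rho} is at most $r/\rho$, so we may take $\rho=\sqrt{(r+t)/(cp)}$ whenever $t>0$ and $r+t\le c^3p$. Thus \emph{every} signal of rank $r$ satisfies
\begin{equation}\label{eq:worst}
\SE[\hat\theta]\le\Big(1+C'\sqrt{(r+t)/p}\Big)\SE^*\quad\text{with probability at least }1-Ce^{-t}.
\end{equation}
This includes signals with singular values at $x_*$, which are excluded from the exact optimality theorem of \cite{DGR}.

\begin{thm}[Exact optimality]\label{thm:exact}
For each $\kappa\in(0,1)$ there are $c,C>0$ with the following property. Let $Z$ be $\kappa$-regular and let $\Gamma\le c$. Let $\hat\theta$ come from Version A with $r\le k\le cp\delta$, or from Version B. Then, with probability at least $1-Ce^{-cp\delta^2}$,
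\[
\SE[\hat\theta]=\SE^*,
\]
and the number of retained components is $\#\{j:x_j>x_*\}$.
\end{thm}

\subsection{The condition on the signal is necessary}

Fix $\gamma_0\in(0,1]$, let $p=\lceil\gamma_0n\rceil$, and let $Z$ be random with independent $N(0,1/n)$ entries. Put $\theta_0=T(F_{\rm MP})$ and $x_0=D(\theta_0;F_{\rm MP})^{-1/2}$. For square matrices, $\theta_0=4/\sqrt3$ and $x_0=\sqrt3$.

A \emph{profile} is a vector $\boldsymbol\delta\in(0,1]^r$ with $1\le r\le p$. Define $\delta$ and $\Gamma$ from it as in \eqref{eq:Gamma}. Let $\cX(\boldsymbol\delta)$ be the set of signals whose singular values can be listed as $x\in[0,\infty)^r$, in some order, with $|\log(x_j/x_0)|\ge\delta_j$ for all $j$. Zero entries are allowed. Put
\[
\mathcal R_n(\boldsymbol\delta)=\inf_{\hat l}\ \sup_{x\in\cX(\boldsymbol\delta)}\PP\big(L_{\hat l(Y)}>\SE^*\big).
\]
The infimum runs over all rules for choosing the rank from $Y$. A rule may depend on the profile and on the noise law.

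\begin{thm}[Converse]\label{thm:lower}
There are $c,C,n_0$, depending only on $\gamma_0$, such that for all $n\ge n_0$ and every profile:
\begin{enumerate}
\item if $\delta\le c$, then $\mathcal R_n(\boldsymbol\delta)\ge c\,e^{-Cp\delta^2}$;
\item if $\Gamma\ge C$, then $\mathcal R_n(\boldsymbol\delta)\ge c$.
\end{enumerate}
\end{thm}

By (B4) and Lemma~\ref{lem:T} below, this noise is $\kappa$-regular for some $\kappa(\gamma_0)$ with probability tending to one, and $x_*=x_0+O_\PP(1/n)$. Theorems~\ref{thm:exact} and~\ref{thm:lower} therefore give, for any sequence of profiles and suitable $c,C$,
\[
\big[\,p\delta^2\to\infty,\ \limsup\Gamma\le c\,\big]\ \Longrightarrow\ \mathcal R_n\to0\ \Longrightarrow\ \big[\,p\delta^2\to\infty,\ \limsup\Gamma\le C\,\big].
\]
So, up to constants, a selector that knows the noise law can do no better than ScreeNOT, which does not know it.

We do not determine the best constants $c$ and $C$. The converse concerns the worst signal with given margins, not each individual signal. We also do not claim that the factor in \eqref{eq:worst} is the best possible when $r$ grows.

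\subsection{The condition on the noise}

Now let $p=\lceil\gamma_0n\rceil$ and let $Z_n$ be random. For a limiting law $F$, the quantities $T(F)$ and $x_*(F)=D(T(F);F)^{-1/2}$ are computed with ratio $\gamma_0$.

\begin{cor}\label{cor:asymp}
Suppose that almost surely $F_{Z_n}\to F$ weakly and $\limsup\|Z_n\|\le\bar z$, where $z_+(F)>0$ and $\bar z<T(F)$. Let the signals be arbitrary, of rank $r_n\le k_n=o(n)$, and use Version A.
\begin{enumerate}
\item Almost surely, $\SE[\hat\theta]\le(1+o(1))\SE^*$.
\item If the signal singular values stay a fixed distance from $x_*(F)$, then almost surely $\SE[\hat\theta]=\SE^*$ for all large $n$.
\item Let the $\log x_j$ be drawn independently from a fixed bounded density, independently of $A,B,Z_n$. If $r_n^2\log r_n=o(n)$ and $k_n=O(r_n)$, then $\PP(\SE[\hat\theta]=\SE^*)\to1$.
\end{enumerate}
\end{cor}

A thick edge implies $T(F)>z_+(F)$ \cite[Lemma 1]{DGR}, so part 2 contains the exact optimality theorem of \cite{DGR}. It also permits thin edges, and noise outliers below the threshold.

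The remaining case is $T(F)=z_+(F)$. It occurs, for example, for the density $(a+1)(1-z)^a$ on $[0,1]$ with $a$ large. In this case no selector works.

\begin{prop}\label{prop:edge}
Let $T(F)=z_+(F)>0$. For every sequence of selectors, there are noise matrices with $F_{Z_n}\to F$ and $\|Z_n\|\to z_+(F)$ almost surely, and a signal of rank at most one with a fixed singular value, for which $\SE[\hat\theta]-\SE^*$ does not tend to zero in probability.
\end{prop}

\section{Proofs}\label{sec:proofs}

In Sections~\ref{sec:weighted}--\ref{sec:upper}, the constants $c,C$ depend only on $\kappa$ and may change from line to line. We start with two deterministic facts, which are proved in the Appendix.

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item The function $h(\cdot;H)$ exceeds $2$ and is strictly decreasing. If $h(T;H)=4$, then $h(y)\ge4+6\log(T/y)$ for $z_+(H)<y\le T$, and $h(y)\le4-\min\{1,2\log(y/T)\}$ for $y\ge T$.
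\item If $y\ge(1+\kappa/4)\max\{z_+(H),z_+(H')\}$, then $|h(y;H)-h(y;H')|\le C\|H-H'\|_\infty$.
\item If $Z$ is $\kappa$-regular, then at least $\kappa^2p/24$ of its singular values exceed $\theta_*/2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:est}
Let $Z$ be $\kappa$-regular. If $r\le k\le cp$, Version A satisfies $|\hat\theta/\theta_*-1|\le Ck/p$. If $r\le cp$, Version B satisfies $|\hat\theta/\theta_*-1|\le Cr/p$.
\end{lemma}

\subsection{A weighted bound for the compressed resolvent}\label{sec:weighted}

Rescale so that $\theta_*=1$. Then $\|Z\|\le1-\kappa/2$. Functions written without a CDF refer to $F_Z$. On the interval $I=[1-\kappa/4,\,2]$, the functions $\varphi,\tp$ take values in $[1/2,C]$, and $h,|h'|\le C$. Also $c\le x_*\le1$.

We may assume that $\rho\le\kappa/8$. We may also assume that $p$ is large, since otherwise the probability bounds are vacuous. Note that \eqref{eq:rho} implies $r\le2cp\rho$. Put
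\[
\sH=\begin{pmatrix}0&Z\\Z^\T&0\end{pmatrix},\qquad G(y)=(y-\sH)^{-1},\qquad W=\begin{pmatrix}A&0\\0&B\end{pmatrix}.
\]
For a fixed symmetric matrix $Q$ with diagonal blocks $Q_{11},Q_{22}$,
\[
\E\,W^\T QW=\frac{\tr Q_{11}}n I_r\oplus\frac{\tr Q_{22}}pI_r,\qquad\text{and we set}\quad \cE[Q]=W^\T QW-\E\,W^\T QW .
\]
In particular $\E\,W^\T GW=\tp I_r\oplus\varphi I_r$. The mean of $W^\T G^2W$ is minus the derivative of this.

Let $w_j=\delta_j+\rho\in[\rho,2]$ and $\Omega=\diag(w)\oplus\diag(w)$. For $q=(q_1,q_2)\in\mathbb R^r\times\mathbb R^r$, write $q^{(j)}=(q_{1j},q_{2j})$ and $\|q\|_\Omega^2=q^\T\Omega q=\sum_jw_j|q^{(j)}|^2$.

\begin{lemma}\label{lem:conc}
Let $Q(y)$ be a $C^1$ family of fixed symmetric matrices on an interval of length at most $2$, with $\|Q\|,\|Q'\|\le K$. Let $\eps>0$, and let $c'$ be a small absolute constant times $(\eps/K)^2$. If $\sum_j1/w_j\le c'p\rho$, then, with probability at least $1-2e^{-c'p\rho^2}$,
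\[
\sup_y\big\|\Omega^{-1/2}\cE[Q(y)]\,\Omega^{-1/2}\big\|\le\eps .
\]
\end{lemma}

\begin{proof}
If $\|Q\|\le K$, the function $\langle N,\cE[Q]\rangle$ is $2K\|N\|_F$-Lipschitz in $W$. By (B1) and (B2),
\[
\E\big\|\Omega^{-1/2}\cE[Q]\,\Omega^{-1/2}\big\|\le CK\Big(\frac1{p\rho}\sum_j\frac1{w_j}\Big)^{1/2}.
\]
The supremum over $y$ is at most the value at one endpoint plus the integral of the corresponding norm for $Q'(y)$. Its mean is therefore at most $\eps/2$. The supremum is $(2K/\rho)$-Lipschitz in $W$, so (B1) finishes the proof.
\end{proof}

\paragraph{The good event.}
We choose $\nu\in(0,\kappa^2/100]$ small in terms of $\kappa$, then $\eps\le\nu$ small in terms of $\kappa$ and $\nu$, and finally the constant $c$ in \eqref{eq:rho}. The constants $C$ in the estimates of Sections~\ref{sec:near} and~\ref{sec:bulk} do not depend on $\nu$ or $\eps$.

Put $m=\lfloor\nu p\rfloor$ and $\tau=\sqrt{\nu/1000}$. Lemma~\ref{lem:T} gives $z_{2m+1}>1/2$, and we may assume $m>66r$. Let $(\mathsf u_j,\mathsf v_j)$ be the singular vectors of $Z$, and define:
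\begin{itemize}
\item $P$, the projection onto the span of the vectors $(\mathsf u_j,\mathsf v_j)$ with $m<j\le2m$;
\item $\Pi$, the projection onto the span of the vectors $(\mathsf u_j,0)$ and $(0,\mathsf v_j)$ with $j\le2m$;
\item $\bar Z$, the matrix $Z$ with its $2m$ largest singular values set to zero, and $\bar G(y)=(y-\sH(I-\Pi))^{-1}$, the corresponding resolvent.
\end{itemize}
Here and in $I-\Pi$ below, $I$ is the identity. Let $\cG$ be the event that the bound of Lemma~\ref{lem:conc} holds for $G$ and $G^2$ on the interval $I$, for $\bar G$ and $\bar G^2$ on $[z_{2m}+\tau,1]$, and for $P$ and $\Pi$. Under \eqref{eq:rho}, $\PP(\cG)\ge1-12e^{-cp\rho^2}$.

On $\cG$, for any $q$ and any $y\in I$, the vector $(u',v')=G(y)Wq$ satisfies
\begin{equation}\label{eq:three}
\begin{gathered}
u'^\T Aq_1=\tp|q_1|^2+e_1,\qquad v'^\T Bq_2=\varphi|q_2|^2+e_2,\\
|u'|^2+|v'|^2=-\tp'|q_1|^2-\varphi'|q_2|^2+e_3,\qquad |e_1|,|e_2|,|e_3|\le\eps\|q\|_\Omega^2 .
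\end{gathered}
\end{equation}
The same holds for $\bar G$ on its interval, with $F_{\bar Z}$ in place of $F_Z$.

To a singular triple $(y,u,v)$ of $Y$ we attach the vectors $\psi=(u,v)$ and $q=(\Sigma B^\T v,\Sigma A^\T u)$. Then
\begin{equation}\label{eq:eig}
(y-\sH)\psi=Wq=(Xv,X^\T u),\qquad |q_1|,|q_2|\le y+1,\qquad u^\T Aq_1=v^\T Bq_2=u^\T Xv .
\end{equation}

\subsection{Components near and above the threshold}\label{sec:near}

Write $\ell_j=\log(x_j/x_*)$.

\begin{prop}\label{prop:near}
If $\eps$ is small enough, the following hold on $\cG$.
\begin{enumerate}
\item If $y_i\in I$, then $\|q\|_\Omega^2$ and $|d_i|$ are at most $C(|y_i-1|+\rho)$, where $q$ belongs to the $i$th triple.
\item If $y_i\ge1-\kappa/4$ and $|y_i-1|>\rho$, then $d_i$ has the sign of $y_i-1$.
\item Let $j\le r$. If $\ell_j\le2$, then $|y_j-1|\le C(|\ell_j|+\rho)$. If $\delta_j\ge2\rho$, then $y_j-1$ has the sign of $\ell_j$, and $|y_j-1|\ge c\delta_j$.
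\end{enumerate}
\end{prop}

\begin{proof}
For $y\in I$, put
\[
\lambda(y)=\frac12\log\frac{D(1)}{D(y)}=\frac12\int_1^y\frac{h(t)}t\,dt,\qquad
N_j(y)=\begin{pmatrix}-\tp&1/x_j\\1/x_j&-\varphi\end{pmatrix}.
\]
Then $\lambda(y)/(y-1)\in[c,C]$ and $x_j\sqrt{D(y)}=e^{\ell_j-\lambda(y)}$. Multiplying $N_j$ on both sides by $\diag(\tp,\varphi)^{-1/2}$ gives a symmetric matrix with eigenvalues $-1\pm e^{\lambda-\ell_j}$. Since $|e^t-1|\ge\frac12\min\{1,|t|\}$, the least singular value of $N_j$ is at least $c(\delta_j-|\lambda|)$.

\emph{Parts 1 and 2.} Let $y=y_i\in I$. By \eqref{eq:eig}, $\psi=G(y)Wq$. Also $W^\T\psi=(\Sigma^{-1}q_2,\Sigma^{-1}q_1)$. Hence $N_jq^{(j)}=(\cE[G]q)^{(j)}$ for every $j$, and so
\[
w_j|q^{(j)}|\le C\,|(\cE[G]q)^{(j)}|+(|\lambda|+\rho)|q^{(j)}| .
\]
Multiply by $|q^{(j)}|$, sum over $j$, and use the Cauchy--Schwarz inequality:
\[
\|q\|_\Omega^2\le C\eps\|q\|_\Omega^2+(|\lambda|+\rho)|q|^2 .
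\]
Since $|q|^2\le18$, this gives the bound on $\|q\|_\Omega^2$.

Now apply \eqref{eq:three} to $\psi$. Up to errors of size $C\eps\|q\|_\Omega^2$, both $\tp|q_1|^2$ and $\varphi|q_2|^2$ equal $\xi_i$, and $2y=\tilde f\tp|q_1|^2+f\varphi|q_2|^2$. Thus $2y=h(y)\xi_i$ up to the same error, that is,
\[
\Big|d_i-\frac{y\,(4-h(y))}{h(y)}\Big|\le C\eps(|y-1|+\rho).
\]
By Lemma~\ref{lem:T}, the fraction divided by $y-1$ lies in $[c,C]$. This proves parts 1 and 2 for $y_i\in I$. If $y_i>2$, then $\xi_i=y_i-u_i^\T Zv_i\ge y_i-1>y_i/2$, so $d_i>0$.

\emph{Part 3.} Let $\mathcal D=\left(\begin{smallmatrix}0&\Sigma\\\Sigma&0\end{smallmatrix}\right)$. The positive eigenvalues of $\sH+W\mathcal DW^\T$ are the nonzero singular values of $Y$. For $y\in I$, count the negative eigenvalues of $\left(\begin{smallmatrix}y-\sH&W\\W^\T&\mathcal D^{-1}\end{smallmatrix}\right)$ through each of its two Schur complements. Writing $n_-$ for this count, and using $y-\sH\succ0$, we get
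\[
\#\{i:y_i>y\}=n_-\big(\mathcal D^{-1}-W^\T G(y)W\big)-r .
\]
On $\cG$, the matrix on the right lies between $\bigoplus_j(N_j-\eps w_j)$ and $\bigoplus_j(N_j+\eps w_j)$ in the semidefinite order. Each block $N_j\pm\eps w_j$ has negative trace. So it has one negative eigenvalue, and it has a second one exactly when $x_j^2(\tp\mp\eps w_j)(\varphi\mp\eps w_j)>1$. Half the logarithm of this product is $\ell_j-\lambda(y)+O(\eps w_j)$.

Put $\ell_j^\pm=\ell_j\pm(|\ell_j|+\rho)/2$. For small $\eps$ we conclude that
\[
\#\{j:\ell_j^->\lambda(y)\}\le\#\{i:y_i>y\}\le\#\{j:\ell_j^+>\lambda(y)\}.
\]
Both sequences $\ell_j^\pm$ are non-increasing in $j$. Hence $y_j>y$ if $\lambda(y)<\ell_j^-$, and $y_j\le y$ if $\lambda(y)\ge\ell_j^+$.

Taking $y=1\pm C(|\ell_j|+\rho)$ proves the first claim when these points lie in $I$. Otherwise the claim follows from $0\le y_j\le e^2+1$. Taking $y=1\pm c\delta_j$ proves the second claim.
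\end{proof}

\subsection{Components in the bulk}\label{sec:bulk}

\begin{lemma}\label{lem:bulk}
If $\nu$ and then $\eps$ are small enough, the following holds on $\cG$. Every $i\le m-r$ has $y_i>1/2$, and if $y_i<1-\kappa/4$ then $d_i<0$.
\end{lemma}

\begin{proof}
Interlacing gives $y:=y_i\ge z_m>1/2$. Suppose that $y<1-\kappa/4$. Then $|q|^2\le8$ and $\|q\|_\Omega^2\le16$.

\emph{Case 1: $y\le z_{2m}+\tau$.} Here $|y-z_j|\le\tau$ for $m<j\le2m$, so \eqref{eq:eig} gives $|PWq|^2\le2\tau^2$. On $\cG$ we also have
\[
|PWq|^2\ge\frac m{2p}|q_2|^2-16\eps\ge\frac\nu4|q_2|^2-16\eps .
\]
Hence $|q_2|^2\le0.008+64\eps/\nu\le0.01$. Therefore $\xi_i\le|q_2|\le0.1<y/2$.

\emph{Case 2: $y>z_{2m}+\tau$.} On $\cG$, $|\Pi Wq|^2\le(2m/p)|q|^2+16\eps\le32\nu$. The projection $\Pi$ is block diagonal and commutes with $\sH$. By \eqref{eq:eig},
\[
(u',v'):=\bar G(y)Wq=(I-\Pi)\psi+\Pi Wq/y .
\]
It follows that $|u'|^2+|v'|^2\le2+128\nu$, and that both $u'^\T Aq_1$ and $v'^\T Bq_2$ are at least $\xi_i-6\sqrt\nu$. Now \eqref{eq:three} for $\bar G$, together with $\eps\le\nu$, gives
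\[
y\,(2+144\nu)\ge h(y;F_{\bar Z})\,\big(\xi_i-22\sqrt\nu\big).
\]
Since $\|F_{\bar Z}-F_Z\|_\infty\le2\nu$, Lemma~\ref{lem:T} gives
\[
h(y;F_{\bar Z})\ge h(1-\kappa/4;F_{\bar Z})\ge h(1-\kappa/4;F_Z)-C\nu\ge4+\kappa/2
\]
for small $\nu$. So $\xi_i\le y(2+144\nu)/(4+\kappa/2)+22\sqrt\nu$. As $y>1/2$, this is less than $y/2$ for small $\nu$.
\end{proof}

\subsection{Achieving oracle loss}\label{sec:upper}

\paragraph{Proof of Theorem~\ref{thm:oracle}.}
Work on $\cG$, and put $l_+=\#\{i:y_i>1+\rho\}$ and $l_-=\#\{i:y_i\ge1-\rho\}$. Since $y_{r+1}\le\|Z\|<1-\rho$, we have $l_-\le r$. We claim that
\begin{equation}\label{eq:window}
\text{every optimal rank lies in }[l_+,l_-].
\end{equation}
By Proposition~\ref{prop:near} and Lemma~\ref{lem:bulk}, $d_i>0$ for $i\le l_+$, and $d_i<0$ for $l_-<i\le m-r$. In view of \eqref{eq:gain}, it remains to exclude $l>m-r$.

Let $V$ have columns $v_i$, $i>l_-$. Then $\|XV\|\le\|YV\|+\|Z\|\le2$, and $XV$ has rank at most $r$. Hence $\sum_{i>l_-}\xi_i^2\le\|XV\|_F^2\le4r$. For $l>m-r$,
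\[
L_l-L_{l_-}=\sum_{l_-<i\le l}(y_i^2-2y_i\xi_i)\ge\sum_{l_-<i\le l}\Big(\frac{y_i^2}2-2\xi_i^2\Big)\ge\frac{m-2r}8-8r>0 .
\]
This proves \eqref{eq:window}.

If $c$ is small enough, Lemma~\ref{lem:est} gives $|\hat\theta-1|\le\rho/2$. So the selected rank also lies in $[l_+,l_-]$. Let $N=l_--l_+$. For each of the $N$ indices with $|y_i-1|\le\rho$, Proposition~\ref{prop:near} gives $|d_i|\le C\rho$. Hence
\[
\SE[\hat\theta]-\SE^*\le C\rho N .
\]
Part 3 of that proposition gives $N\le\#\{j:\delta_j\le C\rho\}$. Moreover, for the same $N$ indices, both $\xi_i$ and $y_i-\xi_i$ are at least $1/4$ when $\rho$ is small. By Bessel's inequality, every $l$ satisfies
\[
L_l\ge\sum_i\big(\xi_i-y_i1_{\{i\le l\}}\big)^2\ge N/16 .
\]
Thus $N\le16\,\SE^*$, and the theorem follows. \qed

\paragraph{Proof of Theorem~\ref{thm:exact}.}
Take $\rho=\delta/K$, with $K$ a large constant. The sum in \eqref{eq:rho} is at most $\Gamma p\delta=K\Gamma p\rho$, so \eqref{eq:rho} holds when $\Gamma$ is small enough. By part 3 of Proposition~\ref{prop:near}, $l_+=l_-=\#\{j:x_j>x_*\}$ on $\cG$. By the preceding proof, this is both the selected rank and the unique optimal rank. \qed

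\subsection{The converse}

Here $Z$ is white Gaussian noise, and constants depend only on $\gamma_0$. We write $a_j,b_j$ for the columns of $A,B$. The first lemma turns a near tie into a lower bound.

\begin{lemma}\label{lem:two}
Let $0<\eta<x_k$. Suppose that under the signal $x$, with probability at least $0.9$, the unique optimal rank is $k$ and $d_k<2\eta\,(a_k^\T u_k)(b_k^\T v_k)$. Then every rule fails with probability at least $e^{-n\eta^2}/5$, either under $x$ or under the signal $x'$ obtained by lowering $x_k$ by $\eta$.
\end{lemma}

\begin{proof}
Put $X'=X-\eta a_kb_k^\T$. Let $\PP$ and $\PP'$ be the laws of $(A,B,Y)$ under the two signals. Let $E$ be the event that the chosen rank is not optimal for $X$, and let $E'$ be the event that it is not optimal for $X'$.

With $Y$ held fixed, replacing $X$ by $X'$ lowers $d_k$ by $2\eta(a_k^\T u_k)(b_k^\T v_k)$. On the event in the hypothesis, $k$ is therefore not optimal for $X'$. Hence $\PP(E)+\PP(E')\ge0.9$. The Gaussian likelihood ratio $d\PP/d\PP'$ has second moment $e^{n\eta^2}$ under $\PP'$, so $\PP(E')^2\le e^{n\eta^2}\PP'(E')$. Thus either $\PP(E)\ge0.45$ or $\PP'(E')\ge0.45^2e^{-n\eta^2}$.
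\end{proof}

The next lemma describes one singular value near $x_0$ in the presence of larger ones.

\begin{lemma}\label{lem:test}
There are constants $K_0,K_1,K_2\ge1$ and $c_1,c_2,C_2>0$ such that the following holds for large $n$. Let $k\ge1$, and suppose that
\[
1\ge t_1\ge\dots\ge t_{k-1}\ge K_2\rho,\qquad S=\frac1n\sum_{j<k}\frac1{t_j},\qquad K_0(S+n^{-1/2})\le\rho\le c_1 .
\]
Consider the signal of rank $k$ with $x_j=x_0e^{t_j}$ for $j<k$ and $x_k=x_0e^s$, where $|s|\le K_1\rho$. Put $\alpha=a_k^\T u_k$ and $\beta=b_k^\T v_k$. There is a continuous deterministic function
\[
\mu(s)\ge c_2S-C_2(|s|+n^{-1/2})
\]
such that, for each $s$, with probability at least $0.9$:
\begin{enumerate}
\item every optimal rank is $k-1$ or $k$, and $\alpha\beta\ge c_2$;
\item $|d_k|\le C_2\rho$, and $d_k$ has the sign of $s$ if $|s|=K_1\rho$;
\item $|d_k-\mu(s)|\le C_2n^{-1/2}$.
\end{enumerate}
\end{lemma}

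\begin{proof}
Write $(y,u,v,x,a,b)$ for $(y_k,u_k,v_k,x_k,a_k,b_k)$.

\emph{Step 1: localization.} By (B4) and Lemma~\ref{lem:T}, with probability tending to one, $Z$ is $\kappa$-regular and each of
\[
|\theta_*-\theta_0|,\qquad|\log(x_*/x_0)|,\qquad|\varphi(\theta_0;F_Z)-\varphi(\theta_0;F_{\rm MP})|
\]
is at most $n^{-1/2}$. The sum in \eqref{eq:rho} is then at most $1/\rho+2nS\le3n\rho/K_0$. Choose $K_0$ so large that \eqref{eq:rho} holds and $\cG$ has conditional probability at least $0.99$. We work on these events.

By Proposition~\ref{prop:near}, we can choose $K_1$ so that $|s|=K_1\rho$ forces $y/\theta_*-1$, and hence $d_k$, to have the sign of $s$. For all $|s|\le K_1\rho$, the same proposition gives $|y-\theta_*|\le C\rho$ and $|d_k|\le C\rho$. This is claim 2.

For $K_2$ large and $c_1$ small, part 3 of the proposition and interlacing give
\begin{equation}\label{eq:gaps}
ct_j\le y_j-y\le Ct_j\quad(j<k),\qquad y-y_j\ge y-\|Z\|\ge c\quad(j>k).
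\end{equation}
They also give $l_+\ge k-1$ and $l_-\le k$, so by \eqref{eq:window} every optimal rank is $k-1$ or $k$. Part 1 of the proposition gives $\sum_{j<k}|q^{(j)}|^2\le C/K_2$, with $C$ independent of $K_2$. Now
\[
\xi_k=x\alpha\beta+\sum_{j<k}q_{1j}q_{2j}/x_j\qquad\text{and}\qquad\xi_k=y/2+O(\rho).
\]
So $\alpha\beta\ge c$ when $K_2$ is large. This is claim 1.

\emph{Step 2: three Stein identities.} Condition on $A,B$. Put $\omega_j=ct_j$ for $j<k$ and $\omega_j=c$ for $j>k$, with $c$ as in \eqref{eq:gaps}. Then $\sum_{j\ne k}\omega_j^{-2}\le Cn$, because $S\le\rho\le t_j$. Let
\[
\chi(Y)=\phi\Big(\min_{j\ne k}|y_j-y|/\omega_j\Big),
\]
where $\phi$ is $0$ on $[0,1/2]$, $1$ on $[1,\infty)$, and linear in between. This function is $C\sqrt n$-Lipschitz, and it equals $1$ under \eqref{eq:gaps}.

On the support of $\chi$, the singular value $y$ is simple and bounded below. Complete the $u_j$ to a basis of $\mathbb R^n$, and put $y_j=0$ for $j>p$. First-order perturbation theory gives
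\[
dv=\sum_{j\le p,\,j\ne k}\frac{y\,u^\T dY\,v_j+y_j\,u_j^\T dY\,v}{y^2-y_j^2}\,v_j,\qquad
du=\sum_{j\le n,\,j\ne k}\frac{y\,u_j^\T dY\,v+y_j\,u^\T dY\,v_j}{y^2-y_j^2}\,u_j .
\]
Hence $\|\nabla u\|_F^2+\|\nabla v\|_F^2\le Cn$ there. Define
\[
g=\frac1n\sum_{j\le p,\,j\ne k}\frac y{y^2-y_j^2},\qquad\tilde g=g+\frac{1-\gamma}y .
\]
The perturbation formulas give
\[
\dv(uv^\T)=n(g+\tilde g),\qquad\dv(\beta av^\T)=n\alpha\beta g+O(\sqrt n),\qquad\dv(\alpha ub^\T)=n\alpha\beta\tilde g+O(\sqrt n).
\]
These three fields do not depend on the common sign of $(u,v)$. Multiplied by $\chi$, they are Lipschitz, have norm at most $1$, and have squared gradient norm at most $Cn$. The factor $\chi$ adds $O(\sqrt n)$ to each divergence.

Apply (B3) and Chebyshev's inequality. Outside an event of probability $0.01$, whenever $\chi=1$, the following hold up to errors $O(n^{-1/2})$:
\begin{equation}\label{eq:stein}
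u^\T Zv=g+\tilde g,\qquad\beta\,a^\T Zv=\alpha\beta g,\qquad\alpha\,u^\T Zb=\alpha\beta\tilde g .
\end{equation}

\emph{Step 3: $d_k$ is nearly a function of $y$.} We have $a^\T Zv=y\alpha-x\beta$ and $u^\T Zb=y\beta-x\alpha$. Since $\alpha\beta\ge c$ and $|\alpha|,|\beta|\le1$, the last two identities in \eqref{eq:stein} become
\[
y-g=x\beta/\alpha+O(n^{-1/2}),\qquad y-\tilde g=x\alpha/\beta+O(n^{-1/2}).
\]
Two positive numbers with product $x^2$ and difference $(1-\gamma)/y$ have sum
\[
R(y,x)=\sqrt{4x^2+(1-\gamma)^2/y^2}.
\]
Therefore
\begin{equation}\label{eq:sum}
2y-g-\tilde g=R(y,x)+O(n^{-1/2}).
\end{equation}
Since $d_k=y-2u^\T Zv$, the first identity in \eqref{eq:stein} gives
\[
d_k=\Phi(y,x)+O(n^{-1/2}),\qquad\Phi(y,x):=2R(y,x)-3y .
\]
The singular value $y$ is $1$-Lipschitz in $Z$, and by rotational invariance its conditional mean does not depend on $A,B$. By Gaussian concentration, $|y-\E y|\le Cn^{-1/2}$ with probability at least $0.99$. So claim 3 holds with $\mu(s)=\Phi(\E y,x_0e^s)$. This function is continuous by Weyl's inequality. For large $n$, all the events used so far hold together with probability at least $0.9$.

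\emph{Step 4: the larger singular values push $y$ down.} The transforms of $F_{\rm MP}$ satisfy the Mar\v cenko--Pastur equations $1/\tp=y-\gamma\varphi$ and $1/\varphi=y-\tp$. Differentiating them and adding gives $h=2+(\gamma\varphi+\tp)h/y$. At $\theta_0$, where $h=4$, we get $\gamma\varphi+\tp=\theta_0/2$. The two numbers $\theta_0-\gamma\varphi$ and $\theta_0-\tp$ have product $x_0^2$ and difference $(1-\gamma)/\theta_0$. Hence
\begin{equation}\label{eq:crit}
R(\theta_0,x_0)=2\theta_0-(\gamma\varphi+\tp)(\theta_0;F_{\rm MP})=\tfrac32\theta_0,\qquad\Phi(\theta_0,x_0)=0 .
\end{equation}

In the sum defining $g$, use \eqref{eq:gaps} for $j<k$, and use $y_j\le z_{j-k}$ for $j>k$. This gives $g\le\gamma\varphi(y;F_Z)-cS$. By \eqref{eq:sum}, the function
\[
\Theta(t)=2t-R(t,x_0)-\frac{1-\gamma}t-2\gamma\varphi(t;F_Z)
\]
then satisfies $\Theta(y)\le-cS+C(|s|+n^{-1/2})$. By \eqref{eq:crit} and Step 1, $\Theta(\theta_0)=O(n^{-1/2})$. Between $y$ and $\theta_0$ we have $2\le\Theta'\le C$. Hence
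\[
y-\theta_0\le-cS+C(|s|+n^{-1/2}).
\]
This holds with positive probability together with $|y-\E y|\le Cn^{-1/2}$, so the same bound holds for $\E y$. Finally, near $(\theta_0,x_0)$ we have $-C\le\partial_y\Phi\le-3$ and $|\partial_x\Phi|\le4$. With \eqref{eq:crit}, this gives the lower bound on $\mu(s)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:lower}.}
\emph{Part 1.} Apply Lemma~\ref{lem:test} with $k=1$, $\rho=K_0\max\{\delta,n^{-1/2}\}$ and $s=K_1\rho$. With probability at least $0.9$, the unique optimal rank is $1$, $d_1\le C_2\rho$, and $\alpha\beta\ge c_2$. Take $\eta=C\rho$, with $C$ so large that $2\eta c_2>C_2\rho$ and $x_1-\eta\le x_0e^{-\delta}$. If $\delta$ is small and $n$ is large, then $\eta<x_1$. Both signals in Lemma~\ref{lem:two}, padded with zeros, belong to $\cX(\boldsymbol\delta)$. Since $n\eta^2\le C(1+p\delta^2)$, part 1 follows.

\emph{Part 2.} Order the profile so that $\delta_1=\delta$. Since $\Gamma\le\delta^{-2}$, a large $\Gamma$ forces $\delta$ to be small. By part 1, we may assume $\delta\ge n^{-1/2}$. Put
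\[
K=4C_2/c_2,\qquad\rho=K_0(K+2)\delta,\qquad t_j=\max\{\delta_j,K_2\rho\}\quad(j\ge2).
\]
Then $t_j\le1$ and $t_j\le K'\delta_j$, where $K'=K_2K_0(K+2)$. If $\Gamma$ is large enough,
\[
\frac1n\sum_{j\ge2}\frac1{t_j}\ge\frac{(\gamma\Gamma-1)\,\delta}{K'}\ge K\delta .
\]
Each term $1/(nt_j)$ is at most $\delta$. So we can keep a subset of the $t_j$ for which $S\in[K\delta,(K+1)\delta]$. Relabel them as $t_1\ge\dots\ge t_{k-1}$ and apply Lemma~\ref{lem:test}. The resulting signal, padded with zeros, lies in $\cX(\boldsymbol\delta)$ whenever $x_k\le x_0e^{-\delta}$.

The lemma gives $\mu(-\delta)\ge c_2K\delta-2C_2\delta\ge2C_2n^{-1/2}$. Its claims 2 and 3 give $\mu(-K_1\rho)\le C_2n^{-1/2}$. By continuity, some $s\in[-K_1\rho,-\delta]$ has $\mu(s)=2C_2n^{-1/2}$. For this $s$, with probability at least $0.9$,
\[
0<d_k\le3C_2n^{-1/2},\qquad\alpha\beta\ge c_2,
\]
and $k$ is the unique optimal rank. Apply Lemma~\ref{lem:two} with $\eta=2C_2n^{-1/2}/c_2$. Lowering $x_k$ keeps the signal in $\cX(\boldsymbol\delta)$, and $n\eta^2$ is a constant. \qed

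\subsection{The asymptotic statements}

\paragraph{Proof of Corollary~\ref{cor:asymp}.}
Condition on the noise sequence. For $y>\bar z$, we have $h(y;F_{Z_n})\to h(y;F)$ and $D(y;F_{Z_n})\to D(y;F)$, locally uniformly. Hence $\theta_*\to T(F)$ and $x_*\to x_*(F)$, and $Z_n$ is eventually $\kappa$-regular for a fixed $\kappa$. Part 1 follows from Theorem~\ref{thm:oracle}, with $\rho$ fixed and arbitrarily small, and the Borel--Cantelli lemma. Part 2 follows in the same way from Theorem~\ref{thm:exact}.

For part 3, let $\omega\to\infty$ slowly. With probability $1-O(1/\omega)$ we have $\delta\ge1/(\omega r)$. Also
\[
\E\sum_j\frac1{\max\{\delta_j,1/(\omega r)\}}\le Cr\log(\omega r).
\]
By Markov's inequality, $\Gamma\le C\omega^2r^2\log(\omega r)/p\to0$ with probability tending to one. Since $p\delta^2\ge1/\Gamma$ and $r\le\Gamma p\delta$, Theorem~\ref{thm:exact} applies. \qed

\paragraph{Proof of Proposition~\ref{prop:edge}.}
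Write $z_+=z_+(F)$. Let $Z_n$ have the quantiles of $F$ as its singular values. For $y>z_+$, put $x(y)=D(y;F)^{-1/2}$ and $Y_n(y)=x(y)a_1b_1^\T+Z_n$. The formulas of \cite{BGN}, recalled in \cite[Section 3.1]{DGR}, state that for this matrix $y_1\to y$ and $\xi_1\to2y/h(y;F)$ almost surely. They need no edge assumption, because $y>z_+$.

By hypothesis $h(y;F)<4$, so $y_1d_1$ has a positive limit. Suppose that the excess loss of a selector tends to zero in each of these models. Then, for each fixed $y>z_+$, it retains at least one component of $Y_n(y)$ with probability tending to one. The same is then true for $Y_n(y^{(n)})$, if $y^{(n)}\downarrow z_+$ slowly enough.

Put $Z_n'=Y_n(y^{(n)})$. By interlacing, $F_{Z_n'}\to F$. For each fixed $y>z_+$, almost surely,
\[
\limsup\|Z_n'\|\le y+x(y)-\lim_{t\downarrow z_+}x(t).
\]
Letting $y\downarrow z_+$ shows that $\|Z_n'\|\to z_+$. So $Z_n'$ is itself an admissible noise sequence. With this noise and zero signal, the oracle loss is zero. The selector loses at least $\|Z_n'\|^2\to z_+^2$, with probability tending to one. \qed

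\appendix
\section{Proofs of the deterministic lemmas}

\paragraph{Proof of Lemma~\ref{lem:T}.}
\emph{Part 1.} Monotonicity is shown in \cite{DGR}; we need a quantitative form. Put $\zeta=(y^2+z^2)/(y^2-z^2)$, and let $\pi_y$ be the probability measure proportional to $dH(z)/(y^2-z^2)$. Then $f=\E_{\pi_y}\zeta>1$ and $y\,\partial_y\zeta=1-\zeta^2$. The logarithmic derivative of the weight $y/(y^2-z^2)$ is $-\zeta/y$. Hence
\[
yf'=1-\E_{\pi_y}\zeta^2-\operatorname{Var}_{\pi_y}\zeta\le1-f^2 .
\]
The same holds for $\tilde f$, which is the function $f$ of the law $\gamma H+(1-\gamma)1_{[0,\infty)}$. So $yh'\le-(h^2-4)/2$. This is at most $-6$ when $h\ge4$, and at most $-2$ when $h\ge3$. Integrating in $\log y$ gives the claim.

\emph{Part 2.} Rescale so that $y=1$. The integrands of $\varphi$ and $\varphi'$ have size and total variation at most $C$ on $[0,1/(1+\kappa/4)]$. Integrate by parts, and use $\varphi,\tp\ge1$.

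\emph{Part 3.} Rescale so that $\theta_*=1$, and let $\pi$ be the fraction of singular values above $1/2$. For $z\le1/2$ we have $\zeta\le5/3$. For all $z\le\|Z\|$ we have $\zeta/(1-z^2)\le8/\kappa^2$. Since $\varphi(1),\tp(1)\ge1$, both $f(1)$ and $\tilde f(1)$ are at most $5/3+8\pi/\kappa^2$. Their sum is $4$, so $\pi\ge\kappa^2/24$. \qed

\paragraph{Proof of Lemma~\ref{lem:est}.}
By interlacing, $\|F_k-F_Z\|_\infty\le(k+r)/p$, whatever values replace the top $k$ singular values.

In Version A, $z_+(F_k)\le(1+\kappa/4)\|Z\|$. So part 2 of Lemma~\ref{lem:T} applies for all $y\ge(1-\kappa/8)\theta_*$, and gives $|h(y;F_k)-h(y;F_Z)|\le Ck/p$. By part 1, $h(\cdot;F_k)-4$ changes sign between the two points $\theta_*(1\pm C'k/p)$. This proves the first claim.

For Version B, the first claim with $k=r$ gives $T(F_r)\ge(1+\kappa/2)\|Z\|\ge(1+\kappa/2)y_{r+1}$. Hence $\hat k\le r$. Also $y_{\hat k+1}\ge z_{2r+1}>0$, by part 3 of Lemma~\ref{lem:T}.

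Name the two CDFs $F_Z$ and $F_{\hat k}$ as $H_1,H_2$, so that $T(H_1)\le T(H_2)$. Each satisfies $T(H_i)\ge(1+\kappa/2)z_+(H_i)$. So part 2 of Lemma~\ref{lem:T} applies at $y=T(H_2)$, and gives $h(T(H_2);H_1)\ge4-Cr/p$. By part 1, $\log(T(H_2)/T(H_1))\le Cr/p$. \qed

\end{document}
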